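\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\boldsymbol{br}^*}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\telebr}{\textsc{Telephone Broadcasting}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\delay}{delay}

\title{Tight Additive Bounds for Telephone Broadcasting\\ \Large From Cacti to Bounded Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\telebr{} asks for the fewest rounds in which a message held by one vertex can reach an entire graph, when each informed vertex makes at most one call per round. Aminian, Kamali, Seyed-Javadi, and Sumedha proved that the problem is NP-complete on snowflake graphs, which are cacti of pathwidth $2$. We determine how many extra rounds a polynomial-time algorithm must lose in these families, assuming $\mathrm{P}\ne\mathrm{NP}$.

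For cacti on $n$ vertices, the answer is $\Theta(\log n)$. We give an algorithm with additive error $\oh(\log n)$ for all cacti, and we prove that, for some $c>0$, additive error $c\log n$ is NP-hard to achieve already on snowflake graphs. For graphs of pathwidth $2$, the answer is polynomial in $n$, with exponent exactly $1/4$. For every fixed treewidth bound $w\ge2$ and every fixed pathwidth bound $w\ge4$, the exponent is exactly $1/3$.
\end{abstract}

\section{Introduction}

In \telebr, a source $s$ of a connected $n$-vertex graph $G$ holds a message. In each round, every vertex that knows the message may pass it to one neighbor. The goal is to inform all vertices in the least possible number of rounds, denoted $\opt(G,s)$. The problem is NP-complete in general and polynomial on trees~\cite{SCH}. In general graphs, one can achieve ratio $\oh(\log n/\log\log n)$~\cite{EK}, or $2\opt(G,s)+\oh(\sqrt n)$ rounds~\cite{KP}.

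Hardness sets in very close to trees. Tale~\cite{Tale} proved it for treewidth $2$ and for pathwidth $3$. The main theorem of Aminian et al.~\cite{AKSS} is NP-completeness on \emph{snowflake graphs}, which are cacti of pathwidth $2$. Egami et al.~\cite{Egami} extended this to cacti that are one vertex away from a union of paths, and to bounded tree-depth. Bringolf et al.~\cite{BHKS} extended it to cycles sharing one vertex and to paths sharing both endpoints. All of these theorems concern exact solutions. As stated, they leave room for an algorithm that is always within one round of the optimum.

The published algorithms are far from such a guarantee. Aminian et al.~\cite{AKSS} obtained ratio $2$ for cacti and ratio $\oh(4^w)$ for pathwidth $w$. Egami et al.~\cite{Egami} improved the latter to $\oh(w)$. Bringolf et al.~\cite{BHKS} gave approximation schemes for their two families. Kar et al.~\cite{Kar} obtained additive error $2k$ for vertex integrity $k$, given a connected modulator, but this parameter is unbounded even on paths.

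\subsection{Contribution}

An algorithm has \emph{additive error} $E$ if its schemes use at most $\opt(G,s)+E$ rounds. We prove the following bounds, where $c>0$ is an absolute constant and $\varepsilon>0$ is arbitrary.

\begin{center}
\begin{tabular}{lll}
\hline
Graph family & Achievable in polynomial time & NP-hard to achieve\\
\hline
Cacti; snowflake graphs & $69\log n$ & $c\log n$\\
Pathwidth $2$ & $\oh(n^{1/4}\log^2n)$ & $n^{1/4-\varepsilon}$\\
Fixed treewidth $w\ge2$ or pathwidth $w\ge4$ & $\oh(w^2n^{1/3}\log^2n)$ & $n^{1/3-\varepsilon}$\\
\hline
\end{tabular}
\end{center}

\begin{itemize}
\item Our main result strengthens the hardness theorem of~\cite{AKSS} from a gap of one round to a gap of $\Omega(\log n)$ rounds, on the same family of graphs (Theorem~\ref{thm:snow}).

\item This gap is the largest possible up to a constant factor, even for arbitrary cacti (Theorem~\ref{thm:cactus}). Our algorithm also supersedes the factor $2$ of~\cite{AKSS}. Indeed, when $\opt(G,s)=\oh(\log n)$, the optimum is computable in polynomial time by the $2^{\oh(tw)}n^{\oh(1)}$-time algorithm of~\cite{Egami} for $t$ rounds and treewidth $w$.

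\item For pathwidth $2$, the other family covered by the theorem of~\cite{AKSS}, the gap is polynomial. We find its exponent, and also the exponent for every fixed treewidth (Theorems~\ref{thm:widthhard} and~\ref{thm:widthalg}). Pathwidth $3$ is the only width whose exponent we do not determine.
\end{itemize}

Several ingredients come from earlier work. Twin intervals, their conversion to deadlines, and the caterpillar gadget of Section~\ref{sec:snow} are adapted from~\cite{AKSS}. We amplify the gap with the binary tree of Hoffman's example in discrepancy theory (see~\cite{Mat}). Related gap results are those of Chuzhoy and Naor~\cite{CN} for interval scheduling and the recent additive hardness of bin packing~\cite{OAI}; we use neither. Rounding by repeatedly halving the support is familiar from bin packing and scheduling~\cite{KK,EPR,BK}. Our version adds priorities, which keep the errors from piling up along a cactus. In Section~\ref{sec:width}, we assign small components to informed vertices by a matching, as in~\cite{KP}, and we use ball growing~\cite{Awe} and heavy paths~\cite{ST}.

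\subsection{Paper Structure}

Section~\ref{sec:prelim} collects definitions and two standard tools. Section~\ref{sec:cactus} gives the algorithm for cacti, and Section~\ref{sec:snow} proves the matching hardness for snowflake graphs. Section~\ref{sec:width} treats bounded pathwidth and treewidth. Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $[a,b]=\{a,\dots,b\}$, and $[b]=[1,b]$. We assume $n\ge2$ and write $\opt$ for $\opt(G,s)$. The calls that first inform each vertex form a \emph{broadcast tree} rooted at $s$. We allow calls to informed vertices, since they can be dropped. A vertex informed at round $0$ can make a set of calls by given deadlines if and only if, for every $t\ge0$, at most $t$ of the deadlines are at most $t$.

A \emph{cactus} is a connected graph in which every block is an edge or a cycle.

\begin{definition}[\cite{AKSS}]
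A \emph{reduced caterpillar} consists of a path with ends $x$ and $y$, together with extra leaves attached to one vertex $z$ of the path. A \emph{snowflake graph} consists of disjoint reduced caterpillars and a \emph{center}. The center has exactly two neighbors in each caterpillar, both different from $x,y,z$.
\end{definition}

We use the usual notions of tree and path decompositions, and ``width $w$'' means width at most $w$. For fixed $w$, such decompositions can be found in polynomial time~\cite{Bod}. The graphs of pathwidth $1$ are the disjoint unions of caterpillars~\cite{PT}. A caterpillar is a path, its \emph{spine}, with leaves attached.

\begin{lemma}\label{lem:basic}
Let $x_1,\dots,x_k$ be rational probability distributions on explicitly given finite sets. Given $q$ rational linear functions of $(x_1,\dots,x_k)$, one can find in polynomial time distributions $x_i'$ that give these functions the same values, with $\supp x_i'\subseteq\supp x_i$ and $\sum_i(|\supp x_i'|-1)\le q$.
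\end{lemma}
\begin{proof}
The requirements on the values and total masses are $k+q$ equations in nonnegative variables indexed by the old supports. A basic solution has at most $k+q$ nonzero entries.
\end{proof}

In our applications the coefficients are small integers. Each application multiplies the common denominator by one determinant, so repeated use keeps the bit sizes polynomial.

\begin{lemma}\label{lem:sep}
Given a $p$-vertex graph with a tree decomposition of width $w$, and a real $k>0$, one can find in polynomial time at most $(w+1)p/k$ vertices whose removal leaves components of size at most $k$.
\end{lemma}
\begin{proof}
Root the decomposition. While more than $k$ vertices remain, take a lowest node whose subtree contains more than $k$ remaining vertices. Add its bag to the separator and discard all these vertices. There are at most $p/k$ steps. In each step, every component formed by the discarded non-separator vertices lies below one child of the node, so it has size at most $k$.
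\end{proof}

\section{A Logarithmic Additive Approximation for Cactus Graphs}\label{sec:cactus}

\begin{theorem}\label{thm:cactus}
There is a deterministic polynomial-time algorithm that broadcasts in any cactus within $\opt+69\log n$ rounds.
\end{theorem}

\paragraph{Proof Overview.}
At each vertex, the blocks below it compete for rounds, and each block needs at most two. We relax this competition to a linear program, work upward through the cactus, and then round on the way down. The rounding delays the $i$th largest branch by $\oh(\log i)$ and does not delay the largest one. These delays telescope along every path.

\subsection{Rounding with Priorities}

An \emph{option} is a set of at most two rounds from $[T]$. Suppose each \emph{job} $i\in[k]$ has a distribution $x_i$ over options. Let
\[
F_x(\tau)=\sum_i\sum_O x_i(O)\,|O\cap[\tau]|.
\]

\begin{lemma}\label{lem:priority}
In polynomial time one can choose options $O_i\in\supp x_i$ such that, for every job $i$ and every $\tau\in O_i$,
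\[
\sum_j|O_j\cap[\tau]|\le F_x(\tau)+24\log i+42.
\]
\end{lemma}
\begin{proof}
We first describe a \emph{thinning step}. It takes a nonempty set $J$ of jobs, a number $\delta>0$, and a set $P$ of protected rounds. Let $F_J$ be the part of the current function $F$ due to $J$. For each integer $a\ge1$ with $a\delta<2|J|$, let $p_a$ be the largest $\tau\in[0,T]$ with $F_J(\tau)\le a\delta$. Apply Lemma~\ref{lem:basic} to the jobs in $J$, preserving $F_J$ on $P$ and at every $p_a$. The new distributions satisfy
\begin{equation}\label{eq:thin}
\sum_{i\in J}(|\supp x_i'|-1)<|P|+2|J|/\delta .
\end{equation}
Moreover, $F$ increases by at most $\delta$ at every $\tau$. To see this, let $a=\lfloor F_J(\tau)/\delta\rfloor+1$. If $a\delta<2|J|$, then $\tau\le p_a$, so $F'_J(\tau)\le F'_J(p_a)=F_J(p_a)\le a\delta$. Otherwise $F'_J(\tau)\le2|J|\le a\delta$. In both cases $F_J'(\tau)\le F_J(\tau)+\delta$.

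First, thin each job $i$ on its own, with $\delta=1/i^2$ and $P=\emptyset$. This increases $F$ by less than $2$ in total and leaves job $i$ with at most $2i^2$ options. List the rounds that occur in the remaining options, starting with those of job $1$, then those of job $2$, and so on. The rounds of job $i$ are among the first $4i^3$ in this list.

Next, call a job \emph{fractional} if it has more than one option left. While there are $M\ge1$ fractional jobs, thin them together with $\delta=8$, protecting the first $\lfloor M/4\rfloor$ rounds of the list. By~\eqref{eq:thin}, fewer than $M/2$ fractional jobs remain. A round of job $i$ is protected while $M\ge16i^3$, and at most $3\log i+5$ steps have $M<16i^3$. Hence $F$ increases at that round by at most $2+8(3\log i+5)$ overall.
\end{proof}

\subsection{The Algorithm}

The \emph{root} of a block is its vertex closest to $s$. Each vertex $v\ne s$ is a non-root vertex of exactly one block, its \emph{parent block}. Let $B_1,B_2,\dots$ be the blocks rooted at $v$, and define recursively
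\[
n_v=1+\sum_i\ \sum_{u\in B_i\setminus\{v\}}n_u .
\]
Order the blocks by non-increasing value of the inner sum. Then $n_s=n$, and
\begin{equation}\label{eq:size}
n_u\le n_v/i\qquad\text{for all }u\in B_i\setminus\{v\}.
\end{equation}

Fix a target $T<n$. A \emph{state} of $v$ is a pair $(t,Q)$ with $t\in[0,T]$, $Q\subseteq[t+1,T]$, and $|Q|\le1$. It records the round in which $v$ is informed and the round, if any, in which $v$ forwards the message inside its parent block.

A \emph{local scheme} of a block $B$ with root $v$ is a spanning tree of $B$ rooted at $v$, with a round $t(u)\in[T]$ for each $u\in B\setminus\{v\}$. The rounds must increase along each branch, and the children of $v$ must have distinct rounds. The set of these one or two rounds is the \emph{footprint} of the scheme. Every $u\ne v$ has at most one child in the tree, so the scheme gives $u$ a state.

We define \emph{good} states and footprints from the bottom up. A footprint of $B$ is good if it belongs to a local scheme that gives all non-root vertices good states. A state $(t,Q)$ of $v$ is good if both of the following hold.
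\begin{itemize}
\item[(G1)] The block $B_1$, if it exists, has a good footprint contained in $[t+1,T]\setminus Q$.
\item[(G2)] For $i\ge2$ there are distributions $x_i$ over the good footprints of $B_i$ contained in $[t+1,T]$, such that $F_x(\tau)\le\tau-t$ for all $\tau\in[t,T]$.
\end{itemize}

\begin{lemma}\label{lem:good}
All good states and footprints, with witnesses, can be computed in polynomial time. If $\opt\le T$, then $(0,\emptyset)$ is a good state of $s$.
\end{lemma}
\begin{proof}
Each vertex has $\oh(T^2)$ states, and each block has $\oh(T^2)$ footprints. Condition (G2) is a linear program of polynomial size.

A block has at most $n$ spanning trees, each consisting of one or two paths leaving the root. Process such a path $u_1,\dots,u_k$ backward. A round $\tau$ is admissible for $u_k$ if $(\tau,\emptyset)$ is a good state of $u_k$. It is admissible for $u_j$, with $j<k$, if $(\tau,\{\tau'\})$ is a good state of $u_j$ for some $\tau'$ admissible for $u_{j+1}$. The good footprints consist of distinct admissible rounds for the first vertices of the paths.

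A broadcast scheme with at most $T$ rounds restricts to a local scheme in every block. Since the calls of each vertex occupy distinct rounds, induction from the bottom shows that all its states and footprints are good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cactus}]
Take the least $T$ for which $(0,\emptyset)$ is good for $s$. Then $T\le\opt$. Give $s$ this state and proceed downward.

Suppose $v$ has been given a good state $(t,Q)$. Choose a footprint $O_1$ of $B_1$ by (G1). Choose the footprints $O_i$ for $i\ge2$ by applying Lemma~\ref{lem:priority} to (G2), with job $1$ having only the empty option. For each footprint, fix a witnessing local scheme. It gives good states to the non-root vertices of its block, and we continue from them. In the end we have a spanning tree of $G$ with a \emph{nominal} round $t(u)\le T$ for every vertex $u$.

The actual scheme is as follows. The vertex $v$ has at most three calls with nominal rounds $\tau$ taken from $Q$ and $O_1$. It makes each of them exactly $\tau-t$ rounds after it is informed. It makes its other calls in order of nominal round, using the earliest rounds still free. By Lemma~\ref{lem:priority} and (G2), a call into $B_i$, $i\ge2$, with nominal round $\tau$ takes place at most
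\[
(\tau-t)+(24\log i+42)+3\le(\tau-t)+69\log i
\]
rounds after $v$ is informed.

Let $\delay(u)$ be the actual round of $u$ minus its nominal round. Forwarding inside a parent block does not change the delay, and neither does a call into $B_1$. So for all $i\ge1$ and $u\in B_i\setminus\{v\}$, inequality~\eqref{eq:size} gives
\[
\delay(u)\le\delay(v)+69\log i\le\delay(v)+69\log(n_v/n_u).
\]
By induction, $\delay(u)\le69\log(n/n_u)\le69\log n$.
\end{proof}

\section{Hardness of Approximation in Snowflake Graphs}\label{sec:snow}

\begin{theorem}\label{thm:snow}
There is a constant $c>0$ for which the following is NP-hard: given a snowflake graph $G$ with center $s$ and an integer $T$, distinguish $\opt\le T$ from $\opt>T+c\log n$.
\end{theorem}

The proof consists of two reductions. The first creates a logarithmic gap for the \textsc{Twin Interval Selection} problem of~\cite{AKSS}. The second transfers the gap to broadcasting.

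\subsection{A Gap for Twin Interval Selection}

\begin{definition}
An instance of \textsc{Twin Interval Selection} is a list of \emph{pairs} $([a,b],[c,d])$ of nonempty subintervals of $[M]$, with $b<c$ and $b-a=d-c$. A \emph{selection} picks one interval from each pair. The number of picked intervals containing $t$ is $\load(t)$.
\end{definition}

\begin{lemma}\label{lem:twin}
Let $\varphi$ be a $3$-CNF formula with at most $N$ variables and at most $N$ clauses, and let $\gamma\ge1$ be an integer. In time polynomial in $N2^\gamma$, one can construct an instance such that:
\begin{itemize}
\item[(a)] if $\varphi$ is satisfiable, some selection has maximum load at most $8\gamma$;
\item[(b)] otherwise, every selection has maximum load at least $9\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Construction.} Let $h=4\gamma$. A \emph{test} consists of a clause, with literals on variables $x_1,x_2,x_3$, and three strings $\alpha_1,\alpha_2,\alpha_3\in\{0,1\}^{2h}$. We require that at least $h$ digits of $\alpha_i$ equal the value of $x_i$ that makes the $i$th literal false. The number $R$ of tests is at most $N2^{6h}$.

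For each variable $x$, lay out $2^{2h}$ consecutive segments of $3R$ points each, indexed by $\{0,1\}^{2h}$ in lexicographic order. Different variables use disjoint points. For a string $\beta$, let $I(x,\beta)$ be the union of the segments of $x$ whose index starts with $\beta$. For every $\beta$ of length less than $2h$, create the \emph{variable pair} $(I(x,\beta0),I(x,\beta1))$.

For each test, take points $p_i\in I(x_i,\alpha_i)$ for $i=1,2,3$, and a new point $q$ to the right of all segments. All these points, over all tests, are distinct. For each $i$, create $h$ copies of the pair $(\{p_i\},\{q\})$.

\emph{Correctness.} Fix a satisfying assignment. If $x$ has value $b$, pick $I(x,\beta b)$ for every $\beta$. The variable pairs then load a point of the segment $I(x,\alpha)$ by the number of digits of $\alpha$ equal to $b$, which is at most $2h$. In each test, some literal $i$ is true, so this load is at most $h$ at $p_i$. Pick $\{p_i\}$ in its $h$ pairs and $\{q\}$ in the other $2h$ pairs of the test. No load exceeds $2h=8\gamma$.

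Now suppose $\varphi$ is unsatisfiable, and fix any selection. For each variable $x$, start with the empty string $\beta$ and repeatedly append the digit $b$ for which $I(x,\beta b)$ is picked. This yields a string $\alpha_x$ of length $2h$ whose segment lies in $2h$ picked intervals. Assign to $x$ a majority digit of $\alpha_x$. Some clause is false under this assignment, and together with the strings of its variables it forms a test. The variable pairs put load $6h$ in total on the points $p_1,p_2,p_3$ of this test. Its own pairs add $3h$ on $p_1,p_2,p_3,q$. One of the four points therefore has load at least $9h/4=9\gamma$.
\end{proof}

\subsection{From Twin Intervals to Broadcasting}

\begin{lemma}\label{lem:transfer}
Given an instance with $J\ge1$ pairs on $[M]$ and an even integer $C\ge2$, one can construct, in time polynomial in $J+M+C$, a snowflake graph with center $s$ and an integer $T$ such that:
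\begin{itemize}
\item[(a)] if some selection has maximum load at most $C$, then $\opt\le T+1$;
\item[(b)] if $\opt\le T+L$ with $0\le L\le C$, then some selection has maximum load at most $C+L$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Construction.} Let $W=2J+C$, $E=W(M+1)$, and $T=2E$. For $i,j\in[M+1]$ and $0\le\lambda<\min(i,j)$, the gadget $\Gamma(i,j,\lambda)$ is a path through $x,u,z,v,y$ in this order, with $W\lambda$ leaves attached to $z$. The lengths of its four parts are
\[
\dist(x,u)=\dist(u,z)=T-Wi,\qquad \dist(z,v)=\dist(v,y)=T-Wj,
\]
all at least $E$. The \emph{gates} $u$ and $v$ are joined to $s$. Their \emph{base levels} are $i$ and $j$. The gadget has two \emph{modes}, which give the gates the \emph{levels} $(i-\lambda,j)$ and $(i,j-\lambda)$, respectively.

For each pair $([a,b],[c,d])$, create $\Gamma(b+1,d+1,b-a+1)$. Its modes have levels $(a,d+1)$ and $(b+1,c)$, and correspond to picking $[a,b]$ and $[c,d]$. Then add gadgets with $\lambda=0$ until exactly $W-C$ gates have base level $1$ and exactly $W$ gates have each base level in $[2,M+1]$. This is possible because only $2J=W-C$ gates exist so far, and the number of missing gates, $WM$, is even. The result is a snowflake graph.

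Lowering a level from $b+1$ to $a$ adds one to the number of levels at most $t$ exactly when $t\in[a,b]$. So, for every selection and every $t\in[M+1]$, with $\load(M+1)=0$,
\begin{equation}\label{eq:levels}
\#\{\text{gates of level at most }t\}=Wt-C+\load(t).
\end{equation}

\emph{Correctness.} For (a), equation~\eqref{eq:levels} shows that $s$ can call every gate of level $t$ by round $Wt$. By symmetry, consider a gadget in mode $(i-\lambda,j)$. The gate $u$ sends the message first toward $z$ and then toward $x$. Thus $z$ is informed by round $T-W\lambda$, its leaves by round $T$, and $x$ by round $T+1$. The gate $v$ sends first toward $y$ and then toward $z$. This informs the rest of the gadget by round $T$.

For (b), fix a scheme with at most $T+L$ rounds, and let $t(\cdot)$ be its informing times. If $s$ were not the parent of $u$, the message would reach $x$ through $v,z,u$, taking at least $3E>T+L$ rounds. So $s$ calls $u$, and likewise $v$. Since $x$ and $y$ are informed in time, $t(u)\le Wi+L$ and $t(v)\le Wj+L$. Since the leaves of $z$ are informed in time, $t(z)\le T+L-W\lambda$. Depending on the side from which $z$ is informed, $t(u)\le W(i-\lambda)+L$ or $t(v)\le W(j-\lambda)+L$.

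Each gadget therefore has a mode in which $s$ calls a gate of level $t$ by round $Wt+L$. For the resulting selection, \eqref{eq:levels} gives $Wt-C+\load(t)\le Wt+L$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:snow}]
Apply Lemma~\ref{lem:twin} with $\gamma=\lceil\log N\rceil+2$, and then Lemma~\ref{lem:transfer} with $C=8\gamma$. This takes polynomial time, and $\log n=\oh(\gamma)$. If $\varphi$ is satisfiable, then $\opt\le T+1$. Otherwise, Lemma~\ref{lem:transfer}(b) with $L=\gamma-1$ gives $\opt\ge T+\gamma$. The gap $\gamma-1$ exceeds $c\log n$ for a suitable absolute constant $c>0$.
\end{proof}

\section{Tight Exponents for Bounded Pathwidth and Treewidth}\label{sec:width}

\begin{theorem}\label{thm:widthhard}
For every fixed $\varepsilon>0$, it is NP-hard to distinguish $\opt\le T$ from
\begin{itemize}
\item[(i)] $\opt>T+n^{1/4-\varepsilon}$, on outerplanar graphs of pathwidth $2$;
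\item[(ii)] $\opt>T+\max\{n^{1/3-\varepsilon},T^{1-\varepsilon}\}$, on graphs of treewidth $2$ and pathwidth $4$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:widthalg}
There are deterministic polynomial-time algorithms with additive error
\begin{itemize}
\item[(A)] $\oh(w^2n^{1/3}\log^2n)$ on graphs of any fixed treewidth $w$;
\item[(B)] $\oh(n^{1/4}\log^2n)$ on graphs of pathwidth $2$.
\end{itemize}
\end{theorem}

\subsection{Hardness}

Both reductions take many copies of one instance. On a no-instance, either some copy makes its calls very late, or every copy costs the source one additional call.

\paragraph{Construction.}
Let $H$ be a graph without isolated vertices. Its vertices are called \emph{gates}, and each gate $u$ has a \emph{caller} $\kappa(u)\in[0,r]$ and a \emph{deadline} $\delta(u)\ge1$. An assignment of \emph{slots} to a set of gates gives them positive integers, distinct among gates with the same caller. With degrees taken in $H$, put
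\[
D=r+\max_u(\delta(u)+\deg u),\qquad \ell(u)=2D-\kappa(u)-\delta(u)-\deg u .
\]
Then $D\le\ell(u)<2D$. To build $G$, take a path $s=h_0,h_1,\dots,h_r$ and join each gate $u$ to $h_{\kappa(u)}$. Replace each edge $uv$ of $H$ by a vertex $z_{uv}$ with $2D$ leaves, joined to $u$ and $v$ by paths of lengths $\ell(u)$ and $\ell(v)$. Thus $n=\oh(D\,|E(H)|)$.

\begin{lemma}\label{lem:gates}
\emph{(a)} If $H$ has a vertex cover with slots at most $\delta(u)$, then $\opt\le4D+1$.
\emph{(b)} If $\opt\le4D+L$ with $0\le L<D$, then $H$ has a vertex cover with slots at most $\delta(u)+\deg u+L$.
\end{lemma}
\begin{proof}
(a) The vertex $h_i$ is informed in round $i$. It calls $h_{i+1}$ in round $i+1$, and it calls its cover gate with slot $j$ in round $i+1+j$. Each cover gate $u$ then starts its $\deg u$ paths one by one. Their ends are reached by round $\kappa(u)+\delta(u)+\deg u+\ell(u)=2D$. Each $z_{uv}$ then sends toward its other gate, and afterward calls its leaves. Everything is informed by round $4D+1$.

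(b) Each $z_{uv}$ must be informed by round $2D+L<3D$. Suppose the message arrives from $u$. Then $h_{\kappa(u)}$ calls $u$, since otherwise the route to $z_{uv}$ would contain three paths of length at least $D$. These gates $u$ form a vertex cover. Each is called in a round $t(u)\le2D+L-\ell(u)$. Also $t(u)>\dist(s,h_{\kappa(u)})=\kappa(u)$. Give $u$ the slot $t(u)-\kappa(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:widthhard}(i)]
Take $K\ge3$ disjoint copies of a $3$-CNF formula with $m$ clauses, and number all their clauses by $j\in[mK]$. Let $r=0$. For each of the three literal occurrences in clause $j$, create $K$ \emph{couples} of gates. A couple has an \emph{early} gate with deadline $3Kj-K$ and a \emph{late} gate with deadline $3Kj$.

For each variable of each copy, arrange all its couples into one path of $H$. The couples of positive occurrences come first, each in the order (late, early). The couples of negative occurrences follow, each in the order (early, late). Then $G-s$ is a union of caterpillars, and $s$ is adjacent only to their spines. Hence $G$ is outerplanar and has pathwidth $2$. Moreover, $D=\oh(mK^2)$ and $n=\oh(m^2K^4)$.

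Suppose the formula is satisfiable. Take the first gate of every couple for true variables, and the second gate for false variables. This is a vertex cover in which true literals use late gates. So each clause contributes $3K$ gates, at most $2K$ of them early. Slots assigned in order of deadline meet all deadlines, and $\opt\le4D+1$.

Conversely, suppose $\opt\le4D+K-3$. We get a cover $U$ with slots at most $\delta(u)+K-1$. There are $3mK^2$ couples, each meeting $U$, and $|U|\le3mK^2+K-1$. So in some copy, $U$ contains exactly one gate of each couple. In this copy, if $U$ contains the first gate of a couple, it must contain the first gate of every later couple on the path. Set a variable to true exactly when $U$ contains a late gate of one of its positive occurrences. Then all false literals use only early gates.

If clause $j$ of this copy were false, $U$ would contain $3K$ early gates from it and at least $3K(j-1)$ gates from earlier clauses. These $3Kj$ gates would have slots at most $3Kj-1$, which is impossible. So the formula is satisfiable.

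The gap is $K-3$. It exceeds $n^{1/4-\varepsilon}$ when $K$ is a sufficiently large polynomial in $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:widthhard}(ii)]
We reduce from \textsc{Exact Cover by 3-Sets}~\cite{GJ}, with universe $[N]$, $N=3q$, and $m$ sets. By duplicating sets, assume that each element lies in at least two of them. Give each set six \emph{marks}, namely $e$ and $2N+1-e$ for each of its elements $e$. For $i\in[2N]$, let $f(i)$ count the marks that are at most $i$, over all sets. Then $f(i)-i$ is positive and increasing.

Let $K\ge2$ and $r=7K$. For each $j\in[r]$ and each set, $H$ contains a star. Its center has caller $0$ and deadline $qr$. For each mark $i$ of the set, the star has $K$ leaves with caller $j$ and deadline $K(f(i)-i)$. We have $D=\oh(mK)$ and $n=\oh(m^2K^3)$.

To bound the treewidth, delete the pendant vertices of $G$, suppress the degree-$2$ vertices other than the $h_j$, and merge parallel edges. Each star reduces to an edge $sh_j$, so what remains is a fan. Hence $G$ has treewidth $2$. Deleting all $h_j$ and all star centers leaves caterpillars. List their width-$1$ decompositions in order of $j$ and star by star, adding $s$, $h_j$, and the current center to each bag. Insert the bag $\{s,h_j,h_{j+1}\}$ between consecutive values of $j$. This gives pathwidth $4$.

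Suppose there is an exact cover. For each $j$, take the centers of its $q$ sets and the leaves of all other stars. Caller $0$ has $qr$ gates. Each other caller has exactly $K(f(i)-i)$ gates with marks at most $i$. All deadlines can be met, so $\opt\le4D+1$.

Conversely, suppose $\opt\le4D+K-2$, and take the cover from Lemma~\ref{lem:gates}(b). Its centers have slots at most $qr+7K-2<(q+1)r$. So for some $j$, it contains the centers of at most $q$ sets. Let $c(i)$ count the marks at most $i$ of these sets. The cover contains all leaves of the other stars for this $j$, so
\[
K(f(i)-c(i))\le K(f(i)-i)+K-1 .
\]
Thus $c(i)\ge i$ for all $i\in[2N]$. In particular, $c(N)=N$. For $i\in[N]$, the symmetry of the marks gives $c(2N-i)=2N-c(i)$, and hence $c(i)\le i$. So $c(i)=i$ on $[N]$, and the sets form an exact cover.

The gap is $K-2$. It exceeds both $n^{1/3-\varepsilon}$ and $(4D+1)^{1-\varepsilon}$ when $K$ is a sufficiently large polynomial in $m$.
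\end{proof}

\subsection{Layouts}

We now turn to Theorem~\ref{thm:widthalg}. Let $g=\lceil n^{1/3}\rceil$ in case (A), and let $g=\lceil n^{1/4}\rceil$ and $w=2$ in case (B). Write $d(v)=\dist_G(s,v)$.

\paragraph{Proof Overview.}
We inform a set of \emph{anchors} along shortest paths. Once they are removed, congestion is small enough that only distances matter, together with the number of small components that each vertex must serve. Dynamic programming handles this relaxed problem, and a linear program coordinates the calls of the anchors. Only about $g$ linear quantities need to be preserved at a time. So a basic solution leaves only about $g$ parts fractional. We split these parts by separators, which we also inform along shortest paths.

The first lemma lets us overload every vertex slightly.

\begin{lemma}\label{lem:overload}
Let a spanning tree rooted at $s$ have nonnegative integer labels $\ell$ that strictly increase away from $s$. Suppose that, for every $v$ and $\tau\ge\ell(v)$, at most $\tau-\ell(v)+\Lambda$ children of $v$ have label at most $\tau$. Then we can broadcast along the tree within $\max\ell+(\Lambda+1)\log n$ rounds.
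\end{lemma}
\begin{proof}
Each vertex $v$ first calls a child with the largest subtree, and then the others in order of label. The first child $u$ waits $1\le\ell(u)-\ell(v)$ round. Any other child $u$ waits at most $\ell(u)-\ell(v)+\Lambda+1$ rounds. A path from $s$ contains at most $\log n$ children of the second kind.
\end{proof}

\begin{definition}
A \emph{layout} with parameters $\rho,\Delta$ consists of disjoint sets $X\ni s$ of \emph{anchors} and $Y$ of \emph{relays}. The relays are partitioned into \emph{groups}, each with one member as its \emph{leader}. The components of $G-(X\cup Y)$ are called \emph{cells}. We require:
\begin{itemize}
\item[(L1)] each cell has at most $g$ vertices, and its relay neighbors all lie in one group;
\item[(L2)] any two relays of one group are within distance $\rho$ in $G-X$;
\item[(L3)] for each $v\notin X$, at most $\Delta$ disjoint paths in $G-X-v$ lead from neighbors of $v$ to relays.
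\end{itemize}
\end{definition}

\begin{lemma}\label{lem:layA}
In case (A), one can compute a layout with $|X|=\oh(wg)$, $|Y|=\oh(wg^2)$, $\rho=\oh(g\log n)$, and $\Delta=\oh(wg)$.
\end{lemma}
\begin{proof}
Let $X$ consist of $s$ and a separator from Lemma~\ref{lem:sep} with $k=g^2$. Consider a component of $G-X$, with $p\le g^2$ vertices. We cut it into \emph{regions} as follows.

Pick a remaining vertex, and let $B_j$ be its ball of radius $j$ in the remaining graph. Take the least even $j$ with $|B_{j+2}|\le(1+1/g)|B_j|$. Then $|B_j|\ge2^{j/(2g)}$, so $j\le2g\log n$. Declare the vertices of $B_{j+2}\setminus B_j$ relays, remove $B_{j+1}$ as a region, and repeat. This creates at most $p/g$ relays. Both ends of every edge between two regions are relays.

Next, use Lemma~\ref{lem:sep} with $k=g$ to add at most $(w+1)p/g$ more relays, so that all cells have size at most $g$. The relays in each region form a group. A cell lies in one region together with its relay neighbors, which gives (L1). The radius bound gives (L2). The component has at most $(w+2)p/g$ relays, which gives (L3) and the bound on $|Y|$.
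\end{proof}

\begin{lemma}\label{lem:layB}
In case (B), one can compute a layout with $\rho=0$ and $\Delta=2$, and a partition of $V(G)\setminus X$ into \emph{sections}. Each section is a union of components of $G-X$ and is adjacent to at most six anchors. Moreover, suppose that $Z$ has at most $z$ vertices in each section. Then in any subtree of $G$ rooted at $s$ whose leaves lie in $X\cup Z$, each vertex has at most $12+3z$ children.
\end{lemma}
\begin{proof}
Take a path decomposition of width $2$ with nonempty bags. Consecutive bags intersect because $G$ is connected. Choose the first bag, and then repeatedly choose the last bag that intersects the previously chosen one, until the final bag is chosen. Every vertex lies in at most two chosen bags. Let $X$ consist of $s$ and all chosen bags.

A section consists of the non-anchors occurring between two consecutive chosen bags. These two bags have a common vertex. So the section has at most $5+1$ anchor neighbors, and it induces a graph of pathwidth $1$. Make all spine vertices of its caterpillars relays, each forming its own group. The cells are single leaves, and (L1)--(L3) follow.

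For the last claim, fix a vertex $v$ of the subtree. All its bags lie within a stretch spanned by at most four consecutive chosen bags. From the children of $v$, follow disjoint paths down to leaves. Each path either meets one of these chosen bags, or stays in one of the at most three sections between them and ends in $Z$.
\end{proof}

In case (A), we regard all of $V(G)\setminus X$ as a single section.

\subsection{A Linear Program over Plans}

Fix an integer $T$ with $\max_v d(v)\le T<n$. Give each anchor $x$ the label $t(x)=d(x)$.

\begin{definition}
A \emph{plan} makes the following choices.
\begin{itemize}
\item It declares some non-anchors \emph{active}, including all leaders. Each active vertex $v$ gets a label $t(v)\in[2n]$ and a \emph{parent}. The parent is an active or anchor neighbor with a smaller label. If the parent is an anchor, then $v$ is an \emph{entry}, and we require $t(v)\le T$.
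\item It assigns every cell to an adjacent anchor or relay. A relay with leader $c$ may receive at most $T+\rho+1-t(c)$ cells.
\end{itemize}
For an anchor $x$, let $A_x(\tau)$ count the entries with parent $x$ and label at most $\tau$. Let $C_x$ count the cells assigned to $x$.
\end{definition}

In every plan, $t(v)\ge d(v)$ for all active $v$. Consider the following inequalities, for all anchors $x$:
\begin{align}
A_x(\tau)&\le\tau-d(x)\qquad(d(x)\le\tau\le T),\label{c1}\\
A_x(T)+C_x&\le T-d(x),\label{c2}\\
\textstyle\sum_{x'\in X}A_{x'}(T)&\le|Y|,\label{c3}\\
A_x(T-g^2)&\le n/g^2.\label{c4}
\end{align}

\begin{lemma}\label{lem:feasible}
If $T\ge\opt$, some plan satisfies \eqref{c1}--\eqref{c4}.
\end{lemma}
\begin{proof}
Fix an optimal broadcast tree. Let $b(v)$ be the optimal broadcast time from $v$ in its own subtree, and put $t^*(v)=T-b(v)$. These values strictly increase away from $s$, and $d(v)\le t^*(v)\le T$. If $k\ge1$ children of $v$ have $t^*\le\tau$, then $b(v)\ge k+T-\tau$. Thus
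\begin{equation}\label{eq:children}
\text{for $\tau\ge t^*(v)$, at most $\tau-t^*(v)$ children of $v$ have $t^*\le\tau$.}
\end{equation}

For each relay $y$, walk up the tree from $y$ to the first vertex $u_y$ whose tree parent is an anchor. For $v\notin X$, define
\[
t(v)=\min_{y\in Y}\bigl(t^*(u_y)+\dist_{G-X}(u_y,v)\bigr),
\]
and make $v$ active if this is finite. If the minimum is attained with $u_y=v$, keep the tree parent of $v$. Otherwise, choose as its parent a neighbor in $G-X$ with a smaller label. For a relay $y$ with leader $c$, we have $t(y)\le t^*(y)$, and so $t(c)\le t^*(y)+\rho$.

Every entry is some $u_y$, with its tree parent and with label $t^*(u_y)$. This gives~\eqref{c3}, and with~\eqref{eq:children} it gives~\eqref{c1}. An entry with label at most $T-g^2$ has more than $g^2$ vertices in its subtree. The entries of one anchor have disjoint subtrees, so~\eqref{c4} holds.

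Now consider a cell. If it contains the tree parent of some relay, assign it to that relay. Each relay receives at most one cell in this way. Otherwise, assign the cell to the tree parent of one of its vertices of minimum depth. In this second case the cell contains no $u_y$, because the tree path from $u_y$ to $y$ would leave the cell at a relay.

Consequently, the entries and cells of an anchor correspond to distinct tree children of that anchor, and~\eqref{eq:children} gives~\eqref{c2}. A relay $y$ receives at most $1+T-t^*(y)\le T+\rho+1-t(c)$ cells.
\end{proof}

\begin{lemma}\label{lem:lp}
In polynomial time, one can either find a distribution $\mu$ over polynomially many plans that satisfies \eqref{c1}--\eqref{c4} in expectation, or determine that no distribution does.
\end{lemma}
\begin{proof}
Minimize the largest expected violation. This linear program has one variable per plan and polynomially many constraints. The separation problem for its dual is to minimize a linear function of the $A_x(\tau)$ and $C_x$ over all plans. By the ellipsoid method~\cite{GLS}, a polynomial algorithm for this task yields an optimal solution of polynomial support.

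By (L1), cells adjacent to different groups can be assigned independently. For each group and each label of its leader, the cheapest feasible assignment of its cells is a minimum-cost flow problem. Cells without relay neighbors simply choose their cheapest anchor. It remains to choose for each $v\notin X$ one of $\oh(n^2)$ values: ``inactive'', or a label and a parent. The cost is a sum of terms that each depend on one vertex. Each constraint involves one vertex or one edge of $G-X$. Dynamic programming over a tree decomposition solves this in time $n^{\oh(w)}$.
\end{proof}

From now on, $T$ is the least value for which $\mu$ exists. By Lemma~\ref{lem:feasible}, $T\le\opt$.

\subsection{Rounding the Plans}

Suppose we are given a set $Z$ of non-anchors and a set $R$ of \emph{retained entries}. Each $u\in R$ comes with an adjacent anchor $x$ as its parent and a label $t(u)\in[d(x)+1,T]$. For $v\notin X$, define
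\[
a(v)=\min\Bigl\{\min_{z\in Z}\bigl(d(z)+\dist_{G-X}(z,v)\bigr),\ \min_{u\in R}\bigl(t(u)+\dist_{G-X}(u,v)\bigr)\Bigr\}.
\]
Note that $a(v)\ge d(v)$.

\begin{lemma}\label{lem:round}
In polynomial time, one can find $Z$, $R$, and an assignment of the cells to adjacent anchors and relays, such that:
\begin{itemize}
\item[(i)] $Z$ has $\oh(w^2g\log n)$ vertices in each section;
\item[(ii)] for $d(x)\le\tau\le T$, each anchor $x$ has at most $\tau-d(x)+g$ retained entries with label at most $\tau$;
\item[(iii)] each anchor $x$ has at most $T-d(x)$ retained entries and assigned cells together;
\item[(iv)] each relay $y$ has finite $a(y)$ and receives at most $T+2\rho+1-a(y)$ cells.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Checkpoints.} Let $\bar A_x$ be the expectation of $A_x$ under $\mu$. We choose a set $P_x\subseteq[0,T]$ such that
\begin{equation}\label{eq:check}
\text{for each $\tau\in[d(x),T]$, some $p\in P_x$ has $p\ge\tau$ and $\bar A_x(p)\le\tau-d(x)+g$.}
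\end{equation}
Let $p_k$ be the largest $p\in[0,T]$ with $\bar A_x(p)\le kg$. By~\eqref{c1}, the point $p_k$ with $k=\lfloor\bar A_x(\tau)/g\rfloor+1$ works for $\tau$.

In case (A), take all $p_k$ with $1\le k\le\bar A_x(T)/g+1$. By~\eqref{c3}, $\sum_x|P_x|\le|X|+|Y|/g=\oh(wg)$. In case (B), we have $n/g^2\le g^2$, so by~\eqref{c4} the points $p_1,\dots,p_{g+1}$ handle all $\tau\le T-g^2$. By~\eqref{c1}, the nonnegative points among $T,T-g,\dots,T-(g-1)g$ handle the rest. So $|P_x|\le2g+1$.

We \emph{track} the quantities $A_x(p)$ for $p\in P_x$, and $A_x(T)+C_x$. The leader of a cell is the leader of its relay neighbors, if it has any. For a plan and a set $K$ of non-anchors, the \emph{share} of $K$ in a tracked quantity counts only the entries in $K$ and the cells whose leader is in $K$. A section has nonzero shares only at anchors adjacent to it. In both cases, each section therefore affects at most $q=\oh(wg)$ tracked quantities.

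\emph{Splitting.} Treat each section separately. We maintain disjoint \emph{open} sets, each carrying a distribution over the support of $\mu$. Initially, the open sets are the components of the section, and all carry $\mu$. Repeat the following two steps.
\begin{enumerate}
\item Apply Lemma~\ref{lem:basic} to the open sets, preserving the sum of their expected shares in each of the $q$ quantities. All but at most $q$ of the sets now carry a single plan. Those that do become \emph{closed}.
\item In each remaining open set $K$, use Lemma~\ref{lem:sep} to find at most $2(w+1)$ vertices whose removal leaves components of size at most $|K|/2$. Add these vertices to $Z$, and replace $K$ by the components as open sets. The new vertices of $Z$ and the new open sets inherit the distribution of $K$.
\end{enumerate}
After at most $\log n+1$ iterations, no open set remains. This proves (i). The non-anchors are now partitioned into closed sets and single vertices of $Z$, and every neighbor of a closed set lies in $X\cup Z$. Shares are additive, so the total expected share in each tracked quantity is unchanged.

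\emph{The solution.} For each closed set $K$, retain those entries of its plan that lie in $K$, with their parents and labels. For $p\in P_x$, at most $\bar A_x(p)$ retained entries of $x$ have label at most $p$. So~\eqref{eq:check} gives (ii).

Assign each cell fractionally, according to the plan or distribution carried by the part containing its leader. Use $\mu$ for cells without a leader. By~\eqref{c2}, this fractional assignment satisfies (iii).

For (iv), let $c$ be a leader, and let $t$ be the labeling of any plan in the support of the distribution that its part carries. We claim that $a(c)\le t(c)$. If $c\in Z$, then $a(c)\le d(c)\le t(c)$. Otherwise, $c$ lies in a closed set $K$. Follow the parents of $c$ in the plan of $K$. We either reach an entry inside $K$, which is retained, or leave $K$ at a vertex $z\in Z$, where $t(z)\ge d(z)$. Labels drop by at least one per step, so the claim follows.

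By (L2), each relay $y$ in the group of $c$ has $a(y)\le t(c)+\rho$. Each of these plans therefore gives $y$ at most $T+2\rho+1-a(y)$ cells. By (L1), all cells adjacent to $y$ have leader $c$, so the fractional assignment satisfies (iv). The capacities in (iii) and (iv) are integers. Hence a maximum flow computation gives an integral assignment that satisfies them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:widthalg}]
Let $T'=T+2\rho+2$. We build a labeled spanning tree in three steps.

First, let $S$ be the union of the paths from $s$ to $X\cup Z$ in a breadth-first search tree. Label its vertices by $\ell(v)=d(v)$. Let $\sigma$ be the largest number of children of a vertex in $S$. We have $\sigma=\oh(w^2g\log n)$. This follows from $\sigma\le|X\cup Z|$ in case (A), and from Lemma~\ref{lem:layB} in case (B).

Second, give each $v\notin S$ with finite $a(v)$ the label $\ell(v)=a(v)$. If $v$ is a retained entry with $t(v)=a(v)$, its parent is its anchor. Otherwise, its parent is a neighbor $v'$ in $G-X$ with $a(v')<a(v)$. Labels increase from parent to child, because $\ell(v')\le a(v')$ whether or not $v'\in S$. Keep only $S$, the relays, and their ancestors. By Lemma~\ref{lem:round}(iv), all kept labels are less than $T'$.

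Third, for each cell with no kept vertex, attach one of its vertices to the anchor or relay assigned to the cell, with label $T'$. Then complete every cell by a breadth-first search inside it, starting from its vertices already in the tree. A vertex at distance $j\ge1$ from them gets label $T'+j$. All labels are at most $T'+g$.

We verify the hypothesis of Lemma~\ref{lem:overload} with $\Lambda=\sigma+\Delta+g$. Every vertex has at most $\sigma$ children in $S$. The other children fall into three cases.
\begin{itemize}
\item For an anchor, they are retained entries and vertices of assigned cells. Lemma~\ref{lem:round}(ii) bounds their number for $\tau<T'$, and (iii) does so for $\tau\ge T'$.
\item A relay $y$ gets at most $\Delta$ children in the second step, by (L3), since each leads down to a relay along a path outside $S\supseteq X$. In the third step it gets at most $T'-a(y)\le T'-\ell(y)$ children, all with label $T'$.
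\item A vertex in a cell gets at most $\Delta$ children in the second step and at most $g$ in the third.
\end{itemize}
The broadcast therefore takes at most
\[
T+2\rho+2+g+(\sigma+\Delta+g+1)\log n\le\opt+\oh(w^2g\log^2n)
\]
rounds. Substituting the two values of $g$ proves (A) and (B).
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Unless $\mathrm{P}=\mathrm{NP}$, the best polynomial-time additive error for \telebr{} is $\Theta(\log n)$ on cacti and on snowflake graphs. Its exponent is $1/4$ at pathwidth $2$, and $1/3$ at every fixed treewidth $w\ge2$ and pathwidth $w\ge4$. For pathwidth $3$, our results only place the exponent between $1/4$ and $1/3$. We have not optimized the constants for cacti or the logarithmic factors in Theorem~\ref{thm:widthalg}. It would also be interesting to know whether constant additive error is achievable for cycles sharing one vertex, where exact broadcasting is NP-hard~\cite{BHKS} but our gap construction does not apply.

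\end{document}
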